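\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assump}{Assumption}

\begin{document}

\title{\Large\bf The Conditional Permutation Test:\\ Sharp Conditions For Full Power And Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}
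\maketitle

\begin{abstract}
The conditional randomization test (CRT) and the conditional permutation test (CPT) are exact tests of conditional independence when the law of the predictor given the covariates is known. It has remained open how much power the CPT loses by permuting and how much robustness it gains. We answer both questions. Let $r$ be the ratio of the joint density of predictor and covariates to the product of their marginal densities, and put $\kappa=E\min(r,n)$ for sample size $n$. For nonatomic predictors, and in any dimension, the CPT attains the local power envelope of the CRT if and only if $\kappa=o(n)$. For local errors in a fixed positive model we find the exact worst-case level of the CPT. It is below that of the CRT precisely when the error moves the marginal law of the predictor. Finally, we show that the CPT with a studentized Wald-type statistic is doubly robust, and that it is asymptotically exact for the weak hypothesis of zero expected conditional covariance if $\kappa\log n=o(\sqrt n)$. This condition is optimal up to the logarithm.
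\end{abstract}

\section{Introduction}

In genetics, epidemiology and causal inference one often asks whether a predictor $X$ is related to a response $Y$ after adjusting for covariates $Z$. Without restrictions on the model, no valid test of conditional independence has nontrivial power for continuous data \citep{SP20}. A popular remedy is to specify the law of $X$ given $Z$. The conditional randomization test (CRT) of \citet{CFJL18} then draws new predictor values from this law. The conditional permutation test (CPT) of \citet{BWBS20}, which has a forerunner for binary $X$ in \citet{R84}, reshuffles the observed values with non-uniform probabilities. Both tests are exact if the specified law is correct. \citet[Section~3.1]{BWBS20} asked ``\textit{which method might be more sensitive and better able to detect a non-null}'', and how the two compare if the law is misspecified. Their simulations suggested similar power and better robustness of the CPT. They also bounded the excess type-I error of both tests by the total variation distance between the true and the specified law of the whole sample, and showed that the CRT attains this bound in the worst case.

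For the CRT, much more is known today. Its power was analyzed by \citet{KR22} and \citet{WJ22}, and \citet{NCDK24} proved that it shares the double robustness of the generalised covariance measure of \citet{SP20}. We know of no corresponding results for the CPT. Indeed, \citet{NCDK24} remark that its ``\textit{additional robustness has yet to be formalized theoretically}''. The recent analyses of \citet{CHB26} and \citet{AN26} concern uniform permutations, within bins or of the whole sample, which are in general not exact under conditional independence. The obstacle for the CPT is that its permutation law is a Gibbs measure normalized by a permanent. \citet{HLP24} expanded the Gibbs mean of a linear statistic for a fixed square integrable density ratio with a spectral gap. \citet{DLP26} proved a central limit theorem for log-weights that converge uniformly to a continuous function on the unit square. Neither setting allows the dependence between $X$ and $Z$ to grow with the sample size. Against this background, our \emph{aims} are
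\begin{itemize}
\item[(i)] to characterize the models in which the CPT has the full local power of the CRT;
\item[(ii)] to determine exactly how much more robust the CPT is in the worst case;
\item[(iii)] to prove that a suitable CPT is doubly robust, so that it tolerates model errors far beyond the total variation bound;
\item[(iv)] to make the same test valid for a weak null hypothesis, under which $X$ and $Y$ may be conditionally dependent.
\end{itemize}

Our starting point is the idea behind the QANOVA procedure of \citet{DFP19}, who build on \citet{J97} and \citet{CR13}. One permutes a studentized Wald-type statistic and proves that its permutation distribution approaches the null limit \emph{whether or not the null hypothesis holds}. Asymptotic exactness, consistency and local power then follow together, and exactness in finite samples is retained under the stronger hypothesis.

The limit theorems for uniform permutations on which that argument rests are not available here. We replace them by a coupling of the permuted sample with an independently redrawn one, in the spirit of \citet{CR13}. The coupling comes from an inequality stating that the unordered predictor values carry little information on the individual observations. Its proof uses the second moment identity of \citet{BH05}; see \citet{HNW24}, \citet{LH25} and \citet{JWX25} for related bounds on permutation mixtures in terms of $\chi^2$-quantities. Our version is conditional on the covariates, has no moment or spectral gap assumption, and tolerates misspecification.

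Section~\ref{sec:setup} describes the model and the two tests. Section~\ref{sec:asy} contains the information inequality and treats (i) and (ii). Section~\ref{sec:stud} introduces the studentized test and treats (iii) and (iv). Three examples follow in Section~\ref{sec:ex} and a discussion in Section~\ref{sec:dis}. The appendix contains the proofs.

\section{The set-up}\label{sec:setup}

We observe independent copies $(X_i,Y_i,Z_i)$, $i=1,\dots,n$, $n\ge2$, of a triple $(X,Y,Z)\sim P$ with values in standard Borel spaces. We write $\bX=(X_1,\dots,X_n)$ and similarly $\bY,\bZ$. Unless stated otherwise, all spaces, laws and functions may depend on $n$. The hypothesis of conditional independence is
\[
\mathcal H_0^{\mathrm{CI}}:\ X\text{ and }Y\text{ are independent given }Z .
\]
The analyst specifies a \emph{working model} $Q(\cdot\mid z)$ with jointly measurable density $q(x\mid z)$ with respect to a $\sigma$-finite measure. If it was fitted on independent data, we condition on these data. Let $P_Z$ be the law of $Z$, let $\Pi(\mathrm dx,\mathrm dz)=Q(\mathrm dx\mid z)P_Z(\mathrm dz)$, and let $\mu$ be the first marginal of $\Pi$. We measure the model error by the Kullback--Leibler divergence
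\[
\delta^2=\KL(P_{XZ}\,\|\,\Pi),
\]
which is assumed to be finite. The working model is \emph{correct} if $\delta=0$.

Given the data, the CRT draws $\bX^\circ$ with independent coordinates $X_i^\circ\sim Q(\cdot\mid Z_i)$. The CPT uses $\bX^\pi=(X_{\pi(1)},\dots,X_{\pi(n)})$, where the random permutation $\pi$ satisfies
\begin{equation}\label{eq:cpt}
P(\pi=\sigma\mid\bX,\bY,\bZ)\ \propto\ \prod_{i=1}^n q(X_{\sigma(i)}\mid Z_i).
\end{equation}
Either test rejects if the observed statistic exceeds the conditional $(1-\alpha)$-quantile of its resampled version, with the usual randomization at ties. Throughout, $\alpha\in(0,1)$ is fixed and $z_\alpha=\Phi^{-1}(1-\alpha)$. Superscripts $\pi$ and $\circ$ mark resampled quantities.

Let $\M$ be the $\sigma$-field generated by $\bZ$ and the \emph{unordered} values $X_1,\dots,X_n$. The conditional law of $\bX^\pi$ given the data is $\M$-measurable. If the working model is correct, it is also the conditional law of $\bX$ given $\M$, so that $\bX$ and $\bX^\pi$ are conditionally independent and identically distributed given $\M$. Under $\mathcal H_0^{\mathrm{CI}}$ the same is then true given $(\M,\bY)$. Hence every CPT $\varphi_n$ satisfies
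\begin{equation}\label{eq:type}
E(\varphi_n\mid\M,\bY)\le\alpha\qquad\text{under }\mathcal H_0^{\mathrm{CI}}\text{ with }\delta=0 .
\end{equation}
This also holds for the Monte Carlo and Markov chain versions in \citet{BWBS20}.

Our results are governed by the density ratio and its truncated mean,
\begin{equation}\label{eq:kappa}
r(x,z)=\frac{q(x\mid z)}{\int q(x\mid z')\,P_Z(\mathrm dz')},\qquad
\kappa=\int\min(r,n)\,\mathrm d\Pi,\qquad
D=\kappa\Bigl\{1+\log\Bigl(1+\frac n\kappa\Bigr)\Bigr\}.
\end{equation}
Here $r=\mathrm d\Pi/\mathrm d(\mu\otimes P_Z)$, and $r\min(r,n)\ge2r-1$ shows that $1\le\kappa\le n$. The statements $\kappa=o(n)$, $D=o(n)$ and $r/n\to0$ in $\Pi$-probability are equivalent. For an interpretation, we will see in Lemma~\ref{lem:fix} that $\pi$ has on average at least $\kappa/2$ fixed points when the model is correct.

\subsection{Examples of specific models}\label{sec:models}

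For every measurable set $A$ of covariate values, \eqref{eq:kappa} gives
\begin{equation}\label{eq:sup}
\kappa\le nP_Z(A^c)+\int\sup_{z\in A}q(x\mid z)\,\mathrm dx .
\end{equation}
\begin{itemize}
\item \textit{Fixed models.} If $\Pi$ does not depend on $n$, then $\kappa=o(n)$ by dominated convergence.
\item \textit{Factorial designs.} If $X$ takes $k$ values, then $\kappa\le k$, whatever the covariates and the assignment probabilities are.
\item \textit{Gaussian predictors.} Let $Q(\cdot\mid z)=N(m(z),\sigma^2)$ with $\operatorname{Var}m(Z)=O(\sigma^2)$. Choosing $A=\{|m-Em(Z)|\le\sigma n^{1/3}\}$ in \eqref{eq:sup} yields $\kappa=O(n^{1/3})$, for every such regression function and every dimension of $Z$.
\end{itemize}

\section{Asymptotic results}\label{sec:asy}

The coordinates of $\bX^\pi$ are dependent given $\M$, because each observed value is used once. The following finite sample inequality bounds the part of this dependence that is visible in a coarse reading of each coordinate.

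\begin{prop}\label{prop:info}
Let $w(l\mid x,z)$ be a Markov kernel into a finite set. Suppose that $w(l\mid z)=\int w(l\mid x,z)Q(\mathrm dx\mid z)$ is positive and that $w(l\mid x,z)\le\Lambda\,w(l\mid z)$ for some $\Lambda\ge1$. Draw labels $L_i\sim w(\cdot\mid X_i^\pi,Z_i)$ independently. Then
\[
E\,\KL\Bigl(\mathrm{law}(\bL\mid\M)\,\Big\|\,\bigotimes_{i=1}^n w(\cdot\mid Z_i)\Bigr)\le3\Lambda D+2n\delta^2 .
\]
\end{prop}

A transportation inequality turns this into a coupling of the two resampling schemes. From now on $C_d$ denotes a constant that depends on $d$ only.

\begin{lemma}\label{lem:couple}
Let $a(x,z)$ be measurable with values in $[-1,1]^d$. The pair $(\bX^\pi,\bX^\circ)$ can be constructed, conditionally independently of the data given $\M$, such that
\[
\frac1n\sum_{i=1}^nE\,\bigl\|a(X_i^\pi,Z_i)-a(X_i^\circ,Z_i)\bigr\|_\infty^2\le C_d\bigl\{\delta+(D/n)^{2/(d+6)}\bigr\}.
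\]
\end{lemma}

\subsection{Local power}

In this subsection the working model is correct. Given $P$, let $P_0$ be the law that has the same $(X,Z)$- and $(Y,Z)$-marginals and satisfies $\mathcal H_0^{\mathrm{CI}}$. Its expectation is denoted by $E_0$. We call $P=P_n$ a \emph{local alternative} if the following holds.

\begin{assump}\label{ass:local}
We have $\mathrm dP/\mathrm dP_0=1+n^{-1/2}g$, where the functions $g^2=g_n^2$ are uniformly integrable under $P_0$ and $E_0g^2\to\gamma^2$ for some $\gamma\in(0,\infty)$.
\end{assump}

Because the marginals agree, $f=g$ automatically satisfies
\begin{equation}\label{eq:centre}
E_0(f\mid X,Z)=E_0(f\mid Y,Z)=0 .
\end{equation}
A Taylor expansion shows that the likelihood ratio $G_n$ of the sample obeys
\begin{equation}\label{eq:lan}
\log G_n=n^{-1/2}\sum_{i=1}^ng(X_i,Y_i,Z_i)-\gamma^2/2+o_{P_0}(1).
\end{equation}
By the Neyman--Pearson lemma, no level $\alpha$ test has asymptotic power above the envelope $\Phi(\gamma-z_\alpha)$. The CRT reaches this envelope with a suitable statistic; compare \citet{KR22}. The next theorem tells us when the CPT does.

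\begin{theorem}\label{thm:power}
Let the working model be correct.
\begin{itemize}
\item[(a)] Consider a local alternative. Let $f=f_n$ satisfy \eqref{eq:centre}, let $f^2$ be uniformly integrable under $P_0$, and let $E_0f^2\to1$ and $E_0fg\to\gamma_f$. The CRT based on $W_n=n^{-1/2}\sum_if(X_i,Y_i,Z_i)$ has asymptotic power $\Phi(\gamma_f-z_\alpha)$. If $\kappa=o(n)$, so has the CPT. In particular, $f=g/\gamma$ attains the envelope.
\item[(b)] Suppose that all $Q(\cdot\mid z)$ are nonatomic and $\limsup\kappa/n>0$. Then there is a local alternative with binary $Y$, $|g|\le2$ and $\gamma=1$ such that
\[
\liminf_{n\to\infty}\ \sup_{\varphi_n}E\varphi_n<\Phi(1-z_\alpha),
\]
where the supremum is taken over all tests satisfying \eqref{eq:type}.
\end{itemize}
\end{theorem}

Thus permuting costs no local power in any of the fixed or Gaussian models of Section~\ref{sec:models}, nor in factorial designs with $k=o(n)$. If $\kappa\ne o(n)$ in a nonatomic model, no choice of statistic or sampler avoids a loss.

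\subsection{Worst-case robustness}

We now let $\mathcal H_0^{\mathrm{CI}}$ hold and misspecify the model. As in \citet{BWBS20}, we ask for the largest type-I error over all statistics. The critical size of the model error is $n^{-1/2}$. In this subsection $\|\cdot\|$ is the norm of $L^2(\Pi)$.

\begin{assump}\label{ass:mis}
The law $\Pi$ does not depend on $n$, and $q>0$. For some $h\in L^2(\Pi)$ with $E_\Pi(h\mid Z)=0$,
\[
\log\frac{\mathrm dP_{XZ}^{\otimes n}}{\mathrm d\Pi^{\otimes n}}=n^{-1/2}\sum_{i=1}^nh(X_i,Z_i)-\frac{\|h\|^2}2+o_\Pi(1).
\]
\end{assump}

This holds, for example, if a parameter of a model that is differentiable in quadratic mean is wrong by a constant times $n^{-1/2}$. Let $\mathcal A$ be the space of those $\psi\in L^2(\Pi)$ that have the form $\psi(x,z)=u(x)+v(z)$ with measurable $u,v$. Put $\|h\|_*=\inf_{\psi\in\mathcal A}\|h-\psi\|$.

\begin{theorem}\label{thm:robust}
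Under $\mathcal H_0^{\mathrm{CI}}$ and Assumption~\ref{ass:mis}, the supremum of the rejection probability over all statistics converges to
\[
\Phi(\|h\|-z_\alpha)\ \text{ for the CRT}\qquad\text{and}\qquad\Phi(\|h\|_*-z_\alpha)\ \text{ for the CPT}.
\]
The second limit is strictly smaller than the first if and only if $E_\Pi(h\mid X)\ne0$ in $L^2(\Pi)$.
\end{theorem}

The function $E_\Pi(h\mid X)$ is the first order error in the marginal law of $X$. The extreme case $\|h\|_*=0$ corresponds to the invariance of \eqref{eq:cpt} under a change of base measure, which \citet{BWBS20} pointed out.

\section{Studentized permutation test}\label{sec:stud}

A well chosen statistic tolerates much larger model errors than the worst one. Fix $d\in\mathbb N$ and scores $a_j(x,z)$, $b_j(y,z)$, $j=1,\dots,d$, with values in $[-1,1]$ and
\[
\int a_j(x,z)\,Q(\mathrm dx\mid z)=0\quad\text{for all }z .
\]
Like $Q$, the scores may be fitted on independent data. The scores $b_j$ need only be approximately centered, and we set
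\[
\beta_j(Z)=E\{b_j(Y,Z)\mid Z\},\qquad\varepsilon^2=\max_jE\beta_j(Z)^2 .
\]
The weak null hypothesis is
\[
\mathcal H_0:\ \bth=\mathbf 0,\qquad\text{where }\theta_j=E\operatorname{Cov}\{a_j(X,Z),b_j(Y,Z)\mid Z\}.
\]
It contains $\mathcal H_0^{\mathrm{CI}}$. If $X,Y\in[0,1]$ and the scores are regression residuals, then $\theta_1=E\operatorname{Cov}(X,Y\mid Z)$, however the regressions were fitted. In a factorial design one may take centered contrasts of the level indicators as $a_j$, together with $b_j=1\{y\le t_j(z)\}-p_j$ for a fitted conditional $p_j$-quantile $t_j$. This gives a covariate-adjusted test for quantile effects.

With $\bxi_i=(a_j(X_i,Z_i)b_j(Y_i,Z_i))_{j=1,\dots,d}$, define the Wald-type statistic
\begin{equation}\label{eq:wald}
S_n=\bT_n'\widehat\bS^{+}\bT_n,\qquad\bT_n=\frac1{\sqrt n}\sum_{i=1}^n\bxi_i,\qquad\widehat\bS=\frac1n\sum_{i=1}^n\bxi_i\bxi_i',
\end{equation}
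where $^+$ denotes the Moore--Penrose inverse. In this section, $\kappa$ and $D$ denote the larger of the two values obtained from \eqref{eq:kappa} for the working model and for the true conditional law of $X$ given $Z$. Put
\begin{equation}\label{eq:Delta}
\Delta=\Bigl(\frac Dn\Bigr)^{1/(d+6)}+\sqrt\delta+\varepsilon+\sqrt n\,\delta\varepsilon+\Bigl(\frac D{\sqrt n}+\delta\sqrt D\Bigr)1\{\mathcal H_0^{\mathrm{CI}}\text{ fails}\}.
\end{equation}
We first compare the two resampling distributions of $\bT_n$ in the Wasserstein distance $d_W$ of order one. No null hypothesis is assumed.

\begin{theorem}\label{thm:dist}
\begin{itemize}
\item[(a)] For every $n$ and $P$,
\[
E\,d_W\bigl\{\mathrm{law}(\bT_n^\pi\mid\bX,\bY,\bZ),\ \mathrm{law}(\bT_n^\circ\mid\bX,\bY,\bZ)\bigr\}\le C_d\Delta .
\]
\item[(b)] For every correct working model with nonatomic $Q(\cdot\mid z)$, there are a binary response and scores with $d=1$ and $\varepsilon=0$ for which the left-hand side is at least $\kappa/(16\sqrt n)$.
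\end{itemize}
\end{theorem}

Under $\mathcal H_0$ the matrices $\bS=E\bxi_1\bxi_1'$ and $\bS^\circ=E\bxi_1^\circ(\bxi_1^\circ)'$ differ in general. For this reason $\widehat\bS$ has to be recomputed after each permutation. Let $\lambda$ be the smallest of all eigenvalues of $\bS$ and $\bS^\circ$.

\begin{assump}\label{ass:rate}
We have $\lambda>0$ and $\Delta/\lambda\to0$.
\end{assump}

\begin{theorem}\label{thm:wald}
Under Assumption~\ref{ass:rate}, both for $\bth=\mathbf0$ and for $\bth\ne\mathbf0$,
\begin{equation}\label{eq:mimic}
\sup_{t\in\R}\bigl|P(S_n^\pi\le t\mid\bX,\bY,\bZ)-P(\chi_d^2\le t)\bigr|\overset p\longrightarrow0 .
\end{equation}
If in addition $n\bth'\bS^{-1}\bth\to\nu\in[0,\infty]$, the rejection probability of the CPT based on $S_n$ converges to $P\{\chi^2_d(\nu)>\chi^2_{d,1-\alpha}\}$, where $\nu$ is the non-centrality parameter. This limit is $\alpha$ for $\nu=0$ and is read as $1$ for $\nu=\infty$.
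\end{theorem}

To read the conditions, suppose that $\lambda$ is bounded away from zero. The test is exact in finite samples under $\mathcal H_0^{\mathrm{CI}}$ if $\delta=0$. It is asymptotically exact under $\mathcal H_0^{\mathrm{CI}}$ if
\[
\kappa=o(n),\qquad\delta\to0,\qquad\varepsilon\to0,\qquad\sqrt n\,\delta\varepsilon\to0 .
\]
This is a product rate condition of the kind used by \citet{SP20} and \citet{NCDK24}. In comparison, the total variation bound of \citet{BWBS20}, combined with Pinsker's inequality, needs $\sqrt n\,\delta\to0$. If moreover $D=o(\sqrt n)$ and $\delta^2D\to0$, the test is asymptotically exact under $\mathcal H_0$ and consistent whenever $\bth$ stays away from zero. All conditions hold if $\kappa\log n=o(\sqrt n)$ and $\delta,\varepsilon=o(n^{-1/4})$. This includes the Gaussian models of Section~\ref{sec:models} in any dimension. Since $S_n$ is scale invariant and $\lambda$ may tend to zero, scores with slowly growing bounds can be used as well.

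\section{Illustrative examples}\label{sec:ex}

\textit{Example 1: the power threshold.} Let $Z\sim N(0,1)$ and $X\mid Z\sim N(Z,\sigma_n^2)$. Then $r=(1+\sigma_n^{-2})^{1/2}\exp\{(N_1^2-N_2^2)/2\}$, where $N_1=X/(1+\sigma_n^2)^{1/2}$ and $N_2=(X-Z)/\sigma_n$ are standard normal. By Theorem~\ref{thm:power}, the CPT attains the envelope for all local alternatives if and only if $n\sigma_n\to\infty$.

\medskip\noindent
\textit{Example 2: the gain in robustness.} Under $\Pi$, let $X$ and $Z$ be jointly normal and standardized, with correlation $\rho\in(-1,1)$. An error of order $n^{-1/2}$ in the regression slope gives $h=c(XZ-\rho Z^2)$ for some $c\neq 0$, so that $\|h\|^2=c^2(1-\rho^2)$. The projection of $XZ-\rho$ on $\mathcal A$ is $\rho(X^2+Z^2-2)/(1+\rho^2)$. Therefore
\[
\|h\|_*^2=\frac{1-\rho^2}{1+\rho^2}\,\|h\|^2 .
\]
The advantage of the CPT grows with the strength of the confounding.

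\medskip\noindent
\textit{Example 3: failure under the weak hypothesis at $\kappa\sim\sqrt n$.} Let $n=N^2$, $P(Z=0)=1/2$ and $P(Z=j)=1/(2N)$ for $j=1,\dots,N$. Let $X=(Z,e)$ with an independent uniform sign $e$, and use the correct working model. Put $Y=-e$ if $Z=0$ and $Y=e$ otherwise, and take the scores $a=e$ and $b=Y$. Then $\theta=\delta=\varepsilon=0$, $\lambda=1$ and $\kappa=N+1$. Moreover, $S_n=T_n^2$ and $T_n\to N(0,1)$ in distribution.

The CPT permutes uniformly within the strata of $Z$. A stratum of size $n_j$ with mean sign $\bar e_j$ contributes to $\sqrt nT_n^\pi$ a term with conditional mean $\pm n_j\bar e_j^2$, negative only for $j=0$, and conditional variance $n_j^2(1-\bar e_j^2)^2/(n_j-1)$. By Chernoff bounds, $\min_jn_j\ge N/4$ with probability tending to one, and $\max_j|\bar e_j|\to0$ in probability. Given positive stratum sizes, the $n_j\bar e_j^2$ are independent with mean $1$ and variance at most $2$. Hence the conditional mean and variance of $T_n^\pi$ both tend to $1$ in probability. Each stratum term is a constant plus or minus four times a hypergeometric variable, and the latter is distributed as a sum of independent Bernoulli variables \citep{VM82}. So the permutation law of $T_n$ tends to $N(1,1)$. At the nominal level $5\%$, the CPT based on $S_n$ has asymptotic level about $0.8\%$. The one-sided CPT that rejects for small $T_n$ has asymptotic level $\Phi(1-z_{0.05})\approx26\%$.

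\section{Discussion}\label{sec:dis}

We have compared the CPT with the CRT by means of one number, $\kappa$. Full local power requires $\kappa=o(n)$ in nonatomic models and nothing else. In a fixed model with positive density, permuting therefore loses no local power, and it strictly lowers the worst-case level for every local model error that moves the marginal law of $X$. Studentization extends the validity of the CPT to estimated models and to weak null hypotheses, where a second threshold appears at $\kappa\approx\sqrt n$.

Some limitations remain. The term $D/\sqrt n$ in Theorem~\ref{thm:dist}(a) exceeds the lower bound in (b) by a logarithmic factor, and we have not closed this gap. Section~\ref{sec:stud} uses bounded scores and independent training data, whereas \citet{NCDK24} allow in-sample fitting for the CRT. Our power and double robustness guarantees refer to exact draws from \eqref{eq:cpt} and do not address the mixing time of a Markov chain sampler. Finally, we report no simulations.

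\appendix
\section{Proofs}

We use three standard facts; see \citet{BLM13}. Contiguity and Le Cam's lemmas are used as in \citet[Chapter~6]{vdV98}.
\begin{itemize}
\item[(F1)] For probability measures $\nu_1,\nu_0$ and a function $F$ whose $\nu_1$-integral is defined, $\int F\,\mathrm d\nu_1\le\KL(\nu_1\|\nu_0)+\log\int e^F\mathrm d\nu_0$.
\item[(F2)] \citep{M86} Let $\nu_1$ be a law and $\nu_0$ a product law on the $n$-th power of a finite set. They have a coupling in which the expected number of differing coordinates is at most $\{n\KL(\nu_1\|\nu_0)/2\}^{1/2}$. It is given by successive maximal couplings of the coordinates, so it depends measurably on the two laws.
\item[(F3)] If $\mathbf v\in[-1,1]^n$ has independent centered coordinates and $\bH$ is a fixed orthogonal projection, then $E\exp(\|\bH\mathbf v\|^2/4)\le2^{\rank(\bH)/2}$.
\end{itemize}
For (F3), take an independent standard normal vector $\mathbf N$. The left-hand side equals $E\exp(\langle\bH\mathbf N,\mathbf v\rangle/\sqrt2)$, which by Hoeffding's lemma is at most $E\exp(\|\bH\mathbf N\|^2/4)=2^{\rank(\bH)/2}$.

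\subsection{Proof of Proposition~\ref{prop:info}}

Write $w_{\bZ}(\mathbf l)=\prod_iw(l_i\mid Z_i)$ and $J(\mathbf l)=P(\bL=\mathbf l\mid\M)/w_{\bZ}(\mathbf l)$. We have to bound $E\log J(\bL)$. As a function of $\mathbf l$, $\bZ$ and the unordered predictor values, $J$ does not depend on $P$. We will show that
\begin{equation}\label{eq:renyi}
E_\Pi J(\bL)^{1/2}\le\exp(3\Lambda D/2),
\end{equation}
where $E_\Pi$ refers to $(X_i,Z_i)\sim\Pi$. The labels are generated from $(\bX,\bZ)$ by the same kernel under $P$ and under $\Pi$, so the two laws of $(\bX,\bZ,\bL)$ have divergence $n\delta^2$. Thus (F1) with $F=\frac12\log J(\bL)$ and \eqref{eq:renyi} prove the proposition.

Under $\Pi$ we may generate the labels from $\bX$ instead of $\bX^\pi$. The proof of \eqref{eq:renyi} has three steps.

\medskip\noindent
1. \textit{Revealing large ratios.} Let $B=\{i:r(X_i,Z_i)>n\}$ and $p=\Pi(r>n)\le\kappa/n$. Let $\M'$ be generated by $\M$, $B$ and $(X_i)_{i\in B}$, and define $J'$ like $J$ with $\M'$ in place of $\M$. Then $J(\mathbf l)=E_\Pi\{J'(\mathbf l)\mid\M\}$, and Jensen's inequality gives
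\[
E_\Pi J(\bL)^{1/2}=E_\Pi\sum_{\mathbf l}w_{\bZ}(\mathbf l)J(\mathbf l)^{3/2}\le E_\Pi\sum_{\mathbf l}w_{\bZ}(\mathbf l)J'(\mathbf l)^{3/2}=E_\Pi J'(\bL)^{1/2}.
\]
Put $k_0=r\,1\{r\le n\}$ and $k(x,l,z)=k_0(x,z)w(l\mid x,z)/w(l\mid z)$. For an index set $I$ of size $m$ define
\[
R_0=\frac1{m!}\sum_\sigma\prod_{i\in I}k_0(X_{\sigma(i)},Z_i),\qquad R=\frac1{m!}\sum_\sigma\prod_{i\in I}k(X_{\sigma(i)},L_i,Z_i),
\]
where $\sigma$ runs over the permutations of $I$. Note that $R_0=0$ implies $R=0$; we set $0/0=0$. On $\{B=I^c\}$, the arrangements of the values $(X_i)_{i\in I}$ have conditional probabilities, given $\M'$, proportional to the summands of $R_0$. On this event, therefore,
\begin{equation}\label{eq:Jprime}
J'(\bL)=\frac R{R_0}\prod_{i\in B}\frac{w(L_i\mid X_i,Z_i)}{w(L_i\mid Z_i)}\le\Lambda^{n-m}\frac R{R_0}.
\end{equation}

\medskip\noindent
2. \textit{Change of measure.} Let $E_\otimes$ refer to the product law under which $X_i\sim\mu$ is independent of $(L_i,Z_i)\sim w(l\mid z)P_Z(\mathrm dz)$. Restricted to $\{B\cap I=\emptyset\}$, the law of $(X_i,L_i,Z_i)_{i\in I}$ has density $\prod_{i\in I}k(X_i,L_i,Z_i)$ with respect to this product law. The ratio $R/R_0$ is symmetric in $(X_i)_{i\in I}$, so the density may be replaced by its symmetrization $R$. By the Cauchy--Schwarz inequality and $E_\otimes(R\mid\bX,\bZ)=R_0$,
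\[
E_\Pi\bigl[(R/R_0)^{1/2};B\cap I=\emptyset\bigr]=E_\otimes\bigl[R\,(R/R_0)^{1/2}\bigr]\le\bigl\{E_\otimes R^2\cdot E_\otimes(R/R_0)\bigr\}^{1/2}\le(E_\otimes R^2)^{1/2}.
\]
The event $\{I^c\subset B\}$ is independent of the variables indexed by $I$ and has probability $p^{n-m}$. Using \eqref{eq:Jprime} and summing over $I$, we obtain
\begin{equation}\label{eq:sumI}
E_\Pi J'(\bL)^{1/2}\le(1+p\sqrt\Lambda)^n\max_I(E_\otimes R^2)^{1/2}\le e^{\Lambda D}\max_I(E_\otimes R^2)^{1/2}.
\end{equation}

\medskip\noindent
3. \textit{The second moment.} Let $\mathcal K$ be the integral operator on $L^2(\mu)$ with the bounded kernel $k$. The integral of $k$ over $x$ is at most one, and so is its integral over $(l,z)$. By Schur's test, $\mathcal K$ has norm at most one. Hence, for every $t\in\mathbb N$,
\[
\tr(\mathcal K^*\mathcal K)^t\le\tr(\mathcal K^*\mathcal K)=E_\otimes k^2\le\Lambda E_\otimes(kk_0)=\Lambda E_\otimes k_0^2\le K:=\Lambda\kappa .
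\]
We now argue as \citet{BH05}. By symmetry,
\[
E_\otimes R^2=\frac1{m!}\sum_\sigma E_\otimes\prod_{i\in I}k(X_i,L_i,Z_i)\,k(X_{\sigma(i)},L_i,Z_i).
\]
The expectation factorizes over the cycles of $\sigma$, and a cycle of length $t$ contributes $\tr(\mathcal K^*\mathcal K)^t$. Consequently,
\[
E_\otimes R^2\le\frac1{m!}\sum_\sigma K^{\#\text{cycles}(\sigma)}=\prod_{j=1}^m\frac{K+j-1}j\le\exp\int_0^n\log\Bigl(1+\frac Kt\Bigr)\mathrm dt .
\]
The integral equals $n\log(1+K/n)+K\log(1+n/K)\le\Lambda D$. Together with \eqref{eq:sumI} this proves \eqref{eq:renyi}. \qed

\subsection{Proof of Lemma~\ref{lem:couple}}

The left-hand side is at most $4$, so we may assume $D\le n$. Let $N=\lceil(n/D)^{1/(d+6)}\rceil$ and divide $[-1,1]^d$ into $N^d$ cubes of side $2/N$. Define $w(\cdot\mid x,z)$ as follows. With probability $1-N^{-2}$ the label is the cube containing $a(x,z)$, and otherwise it is a uniformly chosen cube. Then Proposition~\ref{prop:info} applies with $\Lambda=N^{d+2}$.

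Given $\M$, draw $\bX^\pi$ and its labels $\bL$. Use (F2) to couple $\bL$ with a vector $\bL^\circ$ whose conditional law is $\bigotimes_iw(\cdot\mid Z_i)$. By Jensen's inequality,
\[
\frac1n\sum_iP(L_i\ne L_i^\circ)\le\Bigl(\frac{3N^{d+2}D}{2n}+\delta^2\Bigr)^{1/2}\le C_d(D/n)^{2/(d+6)}+\delta .
\]
Next, draw the $X_i^\circ$ independently from the laws $w(L_i^\circ\mid x,Z_i)Q(\mathrm dx\mid Z_i)/w(L_i^\circ\mid Z_i)$. Given $\M$, the pairs $(X_i^\circ,L_i^\circ)$ are then independent with laws $Q(\mathrm dx\mid Z_i)w(l\mid x,Z_i)$. The construction uses the data only through $\M$, so $\bX^\circ$ is a CRT sample.

Outside an event of probability at most $2N^{-2}+P(L_i\ne L_i^\circ)$, the vectors $a(X_i^\pi,Z_i)$ and $a(X_i^\circ,Z_i)$ lie in the same cube. Their expected squared distance is thus at most $12N^{-2}+4P(L_i\ne L_i^\circ)$. Since $N^{-2}\le(D/n)^{2/(d+6)}$, the lemma follows. \qed

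\subsection{Proof of Theorem~\ref{thm:power}}

(a) We first work under $P_0$. Put $V_i=(Y_i,Z_i)$ and $f_i=f(X_i,V_i)$, and define $f_i^\pi$ and $f_i^\circ$ accordingly. The conditional law of $X$ given $V=(y,z)$ is $Q(\cdot\mid z)$. Using $V$ as the covariate therefore changes neither the resampling schemes nor $\kappa$. Each of $(\bX^\pi,\bY,\bZ)$ and $(\bX^\circ,\bY,\bZ)$ has the same law as the data.

We claim that
\begin{equation}\label{eq:overlap}
E_0\Bigl|\frac1n\sum_if_if_i^\pi\Bigr|\to0 .
\end{equation}
With $f_i^\circ$ in place of $f_i^\pi$ this is the weak law of large numbers. Indeed, the products $f_if_i^\circ$ are independent and identically distributed, uniformly integrable, and centered by \eqref{eq:centre}. Now let $f^{[t]}$ be $f$ clipped to $[-t,t]$. Apply Lemma~\ref{lem:couple} with covariate $V$ and score $f^{[t]}/t$. As $\delta=0$ and $D=o(n)$, the resulting coupling satisfies
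\[
\Bigl\{\frac1n\sum_iE_0(f_i^\pi-f_i^\circ)^2\Bigr\}^{1/2}\le2\{E_0(f-f^{[t]})^2\}^{1/2}+o(1).
\]
By the Cauchy--Schwarz inequality, the upper limit in \eqref{eq:overlap} is at most $2\sup_n\{E_0(f-f^{[t]})^2\}^{1/2}$. The left-hand side of \eqref{eq:overlap} does not depend on the coupling, so letting $t\to\infty$ proves the claim.

Given $(\bX,\bX^\pi,\bZ)$, the $Y_i$ are independent with the conditional laws of $Y$ given $Z=Z_i$. Hence the vectors $(f_i,f_i^\pi)$ are conditionally independent, and they are conditionally centered by \eqref{eq:centre}. Their average conditional covariance matrix tends to $\bI_2$ in $L^1$. This follows from \eqref{eq:overlap} for the off-diagonal entry and from the weak law for the diagonal ones. The conditional Lindeberg sums tend to zero in expectation by uniform integrability. Thus $(W_n,W_n^\pi)\to N(\mathbf0,\bI_2)$ in distribution.

We conclude with the argument of \citet{H52}. The variables $W_n$ and $W_n^\pi$ are conditionally independent given $(\M,\bY)$, with a common conditional distribution function $F_n$. So $E_0F_n(t)\to\Phi(t)$ and $E_0F_n(t)^2\to\Phi(t)^2$, which gives $F_n(t)\to\Phi(t)$ in probability. The critical value therefore tends to $z_\alpha$ under $P_0$. By \eqref{eq:lan} and contiguity it does so under $P$, where $W_n\to N(\gamma_f,1)$ by Le Cam's third lemma. This gives the power of the CPT. For the CRT, repeat the argument with $\bX^\circ$ and $(\bY,\bZ)$ in place of $\bX^\pi$ and $(\M,\bY)$; no condition on $\kappa$ is then needed.

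\medskip
(b) We need a score that is sensitive to the fixed points of $\pi$.

\begin{lemma}\label{lem:fix}
Let the working model be correct. Then $P(\pi(1)=1)\ge\kappa/(2n)$. If all $Q(\cdot\mid z)$ are nonatomic, then for every $\eta\in(0,1]$ there is a measurable function $s$ with values in $\{-1,1\}$ such that, with $m(Z)=E\{s(X)\mid Z\}$,
\[
Em(Z)^2\le\eta\qquad\text{and}\qquad E\{s(X_1)s(X_1^\pi)\}\ge\kappa/(2n)-\eta .
\]
\end{lemma}

Choose $s$ for $\eta=1/n$. Under $P_0$, let $Y$ be a uniform sign independent of $(X,Z)$, and put $g=y\{s(x)-m(z)\}$. For $n\ge4$ this defines a local alternative with $\gamma=1$. Set $W_n=n^{-1/2}\sum_is(X_i)Y_i$. By \eqref{eq:lan} and $Em(Z)^2\to0$, we have $G_n-e^{W_n-1/2}\to0$ in $P_0$-probability. Both terms are bounded in $L^2$, so the convergence also holds in $L^1$.

Suppose that the assertion fails. Then there are tests $\varphi_n$ satisfying \eqref{eq:type} with $E\varphi_n\ge\Phi(1-z_\alpha)-o(1)$. Put $\psi_n=1\{W_n>z_\alpha\}$ and $t=e^{z_\alpha-1/2}$. Since $E\psi_n\to\Phi(1-z_\alpha)$, $E_0\psi_n\to\alpha$ and $E_0\varphi_n\le\alpha$,
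\[
E_0\bigl\{|\psi_n-\varphi_n|\,|e^{W_n-1/2}-t|\bigr\}=E_0\{(\psi_n-\varphi_n)(G_n-t)\}+o(1)\le o(1).
\]
The limit law of $W_n$ is continuous, so $E_0|\psi_n-\varphi_n|\to0$. In particular $E_0\varphi_n\to\alpha$, and \eqref{eq:type} forces $E_0(\varphi_n\mid\M,\bY)\to\alpha$ in $L^1$. The same then holds for $\psi_n$, and consequently
\begin{equation}\label{eq:alpha2}
P_0(W_n>z_\alpha,\ W_n^\pi>z_\alpha)=E_0\bigl\{E_0(\psi_n\mid\M,\bY)^2\bigr\}\to\alpha^2 .
\end{equation}

On the other hand, given $(\bX,\bX^\pi)$, the pair $(W_n,W_n^\pi)$ is a normalized sum of independent bounded centered vectors. It has unit variances and correlation $\rho_n=n^{-1}\sum_is(X_i)s(X_i^\pi)$. Let $\Psi(\rho)$ be the probability that both coordinates of a standard bivariate normal vector with correlation $\rho\in[-1,1]$ exceed $z_\alpha$. The conditional probability of $\{W_n>z_\alpha,W_n^\pi>z_\alpha\}$ is $\Psi(\rho_n)+o(1)$, uniformly in the conditioning values. This follows from the central limit theorem along subsequences on which the correlations converge. Mehler's formula gives $\Psi(\rho)=\sum_{j\ge0}c_j^2\rho^j$, where the $c_j$ are the Hermite coefficients of $1\{\cdot>z_\alpha\}$. Here $c_0=\alpha$ and $c_1=\Phi'(z_\alpha)>0$. Since $\bX$ and $\bX^\pi$ are conditionally independent and identically distributed,
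\[
E\rho_n^j=n^{-j}\sum_{i_1,\dots,i_j}E\Bigl[E\{s(X_{i_1})\cdots s(X_{i_j})\mid\M\}^2\Bigr]\ge0
\]
for all $j$. By Lemma~\ref{lem:fix}, the left-hand side of \eqref{eq:alpha2} is therefore at least $\alpha^2+c_1^2\kappa/(2n)-o(1)$. This contradicts $\limsup\kappa/n>0$. \qed

\subsubsection{Proof of Lemma~\ref{lem:fix}}

Let $\tau$ be a uniform permutation independent of the data, and put $\widetilde X_j=X_{\tau(j)}$. Given $(\widetilde\bX,\bZ)$, the probability of $\{\tau=\sigma\}$ is proportional to $\prod_jr(\widetilde X_j,Z_{\sigma(j)})$. If $\tau'$ is a conditionally independent copy of $\tau$, then $\pi=\tau\circ(\tau')^{-1}$ satisfies \eqref{eq:cpt}. The number of its fixed points equals the number of $j$ with $\tau(j)=\tau'(j)$. By symmetry and Jensen's inequality,
\begin{align*}
P(\pi(1)=1)&=E\sum_iP(\tau(1)=i\mid\widetilde\bX,\bZ)^2\ge E\sum_iP(\tau(1)=i\mid\widetilde X_1,\bZ)^2\\
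&=E\frac{r(X_1,Z_1)}{\sum_ir(X_1,Z_i)}\ge E\frac{r(X_1,Z_1)}{r(X_1,Z_1)+n-1}\ge\frac\kappa{2n}.
\end{align*}
In the second line we used Jensen's inequality again, with $E\{r(X_1,Z_i)\mid X_1,Z_1\}=1$ for $i\ge2$.

Now take a refining sequence of finite measurable partitions of the predictor space that separates points. In the nonatomic case, $\omega=E\sum_AQ(A\mid Z)^2$ tends to zero along the sequence, where $A$ runs over the cells. Fix a partition with $\omega\le\eta^2/2$, and let $s$ take independent uniform signs on its cells. Write $u(s)=Em(Z)^2$ and $v(s)=E\{s(X_1)s(X_1^\pi)\}$. The average of $u(s)$ over the signs is $\omega$. The average of $v(s)$ is the probability that $X_1$ and $X_1^\pi$ share a cell, which is at least $\kappa/(2n)$. Hence some $s$ satisfies
\[
v(s)-2u(s)/\eta\ge\kappa/(2n)-\eta .
\]
This gives the bound on $v(s)$. As $v(s)\le1$, it also gives $u(s)\le\eta(1+\eta)/2\le\eta$. \qed

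\subsection{Proof of Theorem~\ref{thm:robust}}

We use the following conditional limit theorem. The variance in it is the one found by \citet{DLP26} for continuous bounded log-weights. Here the density is an arbitrary positive function.

\begin{lemma}\label{lem:clt}
Let $\Pi$ be fixed with $q>0$. Then $\mathcal A$ is closed in $L^2(\Pi)$. If $h_0\perp\mathcal A$, then under $\Pi$ the conditional law of $n^{-1/2}\sum_ih_0(X_i,Z_i)$ given $\M$ converges weakly in probability to $N(0,\|h_0\|^2)$.
\end{lemma}

Write $h=h_0+h_1$ with $h_0\perp\mathcal A$ and $h_1\in\mathcal A$, and put $\varsigma=\|h_0\|=\|h\|_*$. Let $U_n$ and $V_n$ be the sums of $h_0$ and $h_1$ over the sample, divided by $\sqrt n$. In this proof, $E_0$ refers to the law under which $(X,Z)\sim\Pi$, $\mathcal H_0^{\mathrm{CI}}$ holds, and $Y$ has its true conditional law given $Z$. Under this law $(U_n,V_n)$ converges to a pair $(U,V)$ of independent centered normal variables with variances $\varsigma^2$ and $\|h_1\|^2$. The likelihood ratio of the true law is $G_n=\exp\{U_n+V_n-\|h\|^2/2+o_P(1)\}$. It is uniformly integrable, because its limit has mean one.

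The variable $V_n$ is $\M$-measurable. So is $t_n=\min\{K,\exp(\varsigma z_\alpha+V_n-\|h\|^2/2)\}$ for $K>0$. Every test satisfying \eqref{eq:type} thus has
\[
E\varphi_n=E_0(\varphi_nG_n)\le E_0(G_n-t_n)_++E_0(\varphi_nt_n)\le E_0(G_n-t_n)_++\alpha E_0t_n .
\]
Let $n\to\infty$ and then $K\to\infty$. Since $Ee^{V-\|h_1\|^2/2}=1$, the right-hand side tends to
\[
E\bigl(e^{U-\varsigma^2/2}-e^{\varsigma z_\alpha-\varsigma^2/2}\bigr)_++\alpha e^{\varsigma z_\alpha-\varsigma^2/2}=\Phi(\varsigma-z_\alpha).
\]
For $\varsigma=0$ this bound is attained by a constant statistic. For $\varsigma>0$ use the statistic $U_n$. By Lemma~\ref{lem:clt} and contiguity, its critical value tends to $\varsigma z_\alpha$ under the true law. By Le Cam's third lemma, $U_n\to N(\varsigma^2,\varsigma^2)$ under this law. So the bound is attained again.

For the CRT, the upper bound $\Phi(\|h\|-z_\alpha)$ is the Neyman--Pearson bound. If $h\neq0$, it is attained by $U_n+V_n$, whose CRT critical value tends to $\|h\|z_\alpha$ by Lindeberg's theorem given $\bZ$. If $h=0$, a constant statistic attains it.

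It remains to compare the limits. If $E_\Pi(h\mid X)\ne0$, then $h$ is not orthogonal to $\mathcal A$, so $\|h\|_*<\|h\|$. Otherwise $h$ is orthogonal to all bounded functions of $X$ and of $Z$. Let $u+v\in\mathcal A$. The clipped functions satisfy $|u^{[t]}+v^{[t]}|\le|u+v|$, so dominated convergence gives $h\perp u+v$. Hence $\|h\|_*=\|h\|$. \qed

\subsubsection{Proof of Lemma~\ref{lem:clt}}

The proof is a switching argument in the style of \citet{S86}. Put $O_i=(X_i,Z_i)\sim\Pi$, and let $\M_2$ be the $\sigma$-field $\M$ for the sample $O_1,O_2$. Conditioning on $\M_2$ takes a weighted average over the two ways of pairing $X_1,X_2$ with $Z_1,Z_2$. Both weights are positive, and symmetric functions of $(O_1,O_2)$ stay symmetric. Let $\mathcal C$ be the linear space of functions
\[
g(O_1)=E\{\phi(O_1,O_2)\mid O_1\},\qquad\phi\text{ bounded and symmetric},\quad E(\phi\mid\M_2)=0 .
\]
The admissible $\phi$ are exactly the functions $\chi-E(\chi\mid\M_2)$ with bounded symmetric $\chi$. Therefore $\psi\in L^2(\Pi)$ is orthogonal to $\mathcal C$ if and only if $\psi(O_1)+\psi(O_2)$ is $\M_2$-measurable up to null sets. This means that
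\[
\psi(x_1,z_1)+\psi(x_2,z_2)=\psi(x_2,z_1)+\psi(x_1,z_2)\qquad(\mu\otimes P_Z)^{\otimes2}\text{-almost everywhere}.
\]
Fixing a suitable $(x_2,z_2)$ by Fubini's theorem shows that this is equivalent to $\psi\in\mathcal A$. Thus $\mathcal A=\mathcal C^\perp$ is closed, and $\mathcal A^\perp$ is the closure of $\mathcal C$.

Let $g\in\mathcal C$ come from $\phi$. Write $g_j=g(O_j)$, $\phi_{jl}=\phi(O_j,O_l)$ and $U=n^{-1/2}\sum_jg_j$. Let $M$ be any complex $\M$-measurable variable with $|M|\le1$. For $j\ne l$, both $M$ and $U-n^{-1/2}(g_j+g_l)$ are functions of the other observations, of $Z_j,Z_l$, and of the unordered pair $\{X_j,X_l\}$. Hence
\[
E\bigl[M\phi_{jl}\,e^{\mathrm itU}e^{-\mathrm it(g_j+g_l)/\sqrt n}\bigr]=0 .
\]
Expanding the last factor gives
\[
E\bigl[M\sqrt n\,\phi_{jl}\,e^{\mathrm itU}\bigr]=\mathrm it\,E\bigl[M\phi_{jl}(g_j+g_l)e^{\mathrm itU}\bigr]+O(t^2n^{-1/2}).
\]
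Average over all pairs $j\ne l$. By the projection theorem for $U$-statistics, the average of $\sqrt n\phi_{jl}$ differs from $2U$ by a term that vanishes in $L^2$. The average of $\phi_{jl}(g_j+g_l)$ tends to $2\|g\|^2$ in $L^2$. So $\vartheta(t)=E(Me^{\mathrm itU})$ satisfies
\[
\vartheta'(t)=-t\|g\|^2\vartheta(t)+o(1),
\]
uniformly in $M$ and in bounded $t$. It follows that $\vartheta(t)=e^{-t^2\|g\|^2/2}EM+o(1)$, uniformly in $M$. Taking the supremum over $M$ yields
\[
E\bigl|E(e^{\mathrm itU}\mid\M)-e^{-t^2\|g\|^2/2}\bigr|\to0\qquad\text{for every }t .
\]
The normalized sums of two centered functions $g$ and $h_0$ have $L^2$-distance $\|g-h_0\|$ for every $n$. The convergence therefore extends to all $h_0$ in the closure of $\mathcal C$, which proves the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:dist}}

(a) Lemma~\ref{lem:couple} alone is not sufficient, because the coupling error could be aligned with the response scores. The next lemma shows that this can happen in only about $D$ directions.

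\begin{lemma}\label{lem:proj}
Let $c_1,\dots,c_n\in[-1,1]$ be drawn independently from a Markov kernel evaluated at $(X_i^\pi,Z_i)$. Suppose that the mean of the kernel integrates to zero under $Q(\cdot\mid z)$ for $P_Z$-almost every $z$. Then every $\M$-measurable orthogonal projection $\bH$ of $\R^n$ satisfies
\[
E\|\bH\mathbf c\|^2\le2E\rank(\bH)+24D+8n\delta^2 .
\]
\end{lemma}

Use the coupling of Lemma~\ref{lem:couple} for $a=(a_1,\dots,a_d)$. It suffices to prove
\begin{equation}\label{eq:Tcouple}
E\|\bT_n^\pi-\bT_n^\circ\|\le C_d\Delta .
\end{equation}
Fix a coordinate $j$. Define vectors $\mathbf a^\pi,\mathbf a^\circ,\bbe,\mathbf c\in\R^n$ with $i$-th entries
\[
a_j(X_i^\pi,Z_i),\qquad a_j(X_i^\circ,Z_i),\qquad\beta_j(Z_i),\qquad\{b_j(Y_i,Z_i)-\beta_j(Z_i)\}/2,
\]
and put $\mathbf u=\mathbf a^\pi-\mathbf a^\circ$. Let $\boldsymbol\Gamma=E(\mathbf c\mathbf c'\mid\M)$, and let $\bH$ project on the span of the eigenvectors of $\boldsymbol\Gamma$ with eigenvalues above $4$. The $j$-th coordinate of $\sqrt n(\bT_n^\pi-\bT_n^\circ)$ is
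\[
\langle\mathbf u,\bbe\rangle+2\langle\mathbf u,(\bI-\bH)\mathbf c\rangle+2\langle\bH\mathbf u,\bH\mathbf c\rangle .
\]
We bound the three terms in turn.

\medskip\noindent
1. Given $\bZ$, the entries of $\mathbf a^\circ$ are independent and centered, so $E|\langle\mathbf a^\circ,\bbe\rangle|\le\sqrt n\,\varepsilon$. Put $\zeta=\langle\mathbf a^\pi,\bbe\rangle/\|\bbe\|$, with $0/0=0$. Under $\Pi$, the pair $(\bX^\pi,\bZ)$ has law $\Pi^{\otimes n}$, and (F3) gives $E_\Pi e^{\zeta^2/4}\le\sqrt2$. By (F1), $E\zeta^2\le4n\delta^2+2$. As $E\|\bbe\|^2\le n\varepsilon^2$, we obtain
\[
E|\langle\mathbf u,\bbe\rangle|\le\sqrt n\,\varepsilon\bigl\{1+(4n\delta^2+2)^{1/2}\bigr\}.
\]

\medskip\noindent
2. The vectors $\mathbf u$ and $\mathbf c$ are conditionally independent given $\M$. Hence, by Lemma~\ref{lem:couple},
\[
E\langle\mathbf u,(\bI-\bH)\mathbf c\rangle^2=E\{\mathbf u'(\bI-\bH)\boldsymbol\Gamma(\bI-\bH)\mathbf u\}\le4E\|\mathbf u\|^2\le C_d\,n\{\delta+(D/n)^{2/(d+6)}\}.
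\]

\medskip\noindent
3. Under $\mathcal H_0^{\mathrm{CI}}$, the entries of $\mathbf c$ are independent and centered given $(\bX,\bZ)$. Then $\boldsymbol\Gamma$ is diagonal with entries at most one, so $\bH=\mathbf0$ and the third term vanishes.

In general, apply Lemma~\ref{lem:proj} with the \emph{true} conditional law of $X$ as working model. For that model the error is zero, and the permuted sample has the same conditional law given $\M$ as $\bX$. The entries of $\mathbf c$ are drawn independently from a kernel at $(X_i,Z_i)$, and $E(c_i\mid Z_i)=0$. Thus
\[
4E\rank(\bH)\le E\tr(\bH\boldsymbol\Gamma)=E\|\bH\mathbf c\|^2\le2E\rank(\bH)+24D .
\]
It follows that $E\rank(\bH)\le12D$ and $E\|\bH\mathbf c\|^2\le48D$. A second application of Lemma~\ref{lem:proj}, now with the working model $Q$, gives $E\|\bH\mathbf a^\pi\|^2\le48D+8n\delta^2$. Given $\M$, the entries of $\mathbf a^\circ$ are independent and centered, so $E\|\bH\mathbf a^\circ\|^2\le E\rank(\bH)\le12D$. By the Cauchy--Schwarz inequality,
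\[
E|\langle\bH\mathbf u,\bH\mathbf c\rangle|\le C\bigl(D+\delta\sqrt{nD}\bigr)
\]
for an absolute constant $C$. Dividing the three bounds on first moments by $\sqrt n$ and summing over $j$ proves \eqref{eq:Tcouple}.

\medskip
(b) Take $s$ and $m$ from Lemma~\ref{lem:fix} with $\eta=\kappa/(8n)$. Put $Y=s(X)$, $a=\{s(x)-m(z)\}/2$ and $b=\{y-m(z)\}/2$. Then $\varepsilon=0$, and $T_n^\circ$ has conditional mean zero. Since $(X_1^\pi,Z_1)\sim\Pi$,
\[
ET_n^\pi=\frac{\sqrt n}4\bigl[E\{s(X_1)s(X_1^\pi)\}-Em(Z)^2\bigr]\ge\frac\kappa{16\sqrt n}.
\]
The distance $d_W$ is at least the difference of the means, which completes the proof. \qed

\subsubsection{Proof of Lemma~\ref{lem:proj}}

Draw independent signs $L_i$ with $P(L_i=1\mid c_i)=(1+c_i)/2$. By Jensen's inequality, $E\|\bH\mathbf c\|^2\le E\|\bH\bL\|^2$. These labels are of the form considered in Proposition~\ref{prop:info}, with $w(l\mid z)=1/2$ and $\Lambda=2$. Apply (F1) conditionally on $\M$, with uniform signs as the reference law. By (F3) and Proposition~\ref{prop:info},
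\[
\tfrac14E\|\bH\bL\|^2\le6D+2n\delta^2+\tfrac{\log2}2\,E\rank(\bH),
\]
which implies the assertion. \qed

\subsection{Proof of Theorem~\ref{thm:wald}}

We have $\lambda\le1$ and $\Delta\ge n^{-1/(d+6)}\ge n^{-1/2}$. Hence $\Delta/\sqrt\lambda\to0$ and $\sqrt n\,\lambda\to\infty$.

Use the coupling from the previous proof and put $\mathbf A=(\bS^\circ)^{-1/2}$. Given the data, $\mathbf A\bT_n^\circ$ is a sum of independent centered vectors of norm at most $\{d/(n\lambda)\}^{1/2}\to0$. Its conditional covariance matrix is
\[
\mathbf A\Bigl[\frac1n\sum_iE\{\bxi_i^\circ(\bxi_i^\circ)'\mid Y_i,Z_i\}\Bigr]\mathbf A=\bI_d+O_P\{(\sqrt n\lambda)^{-1}\}.
\]
By Lindeberg's theorem, its conditional law converges weakly in probability to $N(\mathbf0,\bI_d)$. From \eqref{eq:Tcouple} we get $\mathbf A(\bT_n^\pi-\bT_n^\circ)=O_P(\Delta/\sqrt\lambda)$. Every entry of $\widehat\bS^\pi-\widehat\bS^\circ$ is bounded in absolute value by $2n^{-1}\sum_i\|a(X_i^\pi,Z_i)-a(X_i^\circ,Z_i)\|_\infty$, which is $O_P(\Delta)$ by Lemma~\ref{lem:couple}. Since $\widehat\bS^\circ-\bS^\circ=O_P(n^{-1/2})$, it follows that $\mathbf A\widehat\bS^\pi\mathbf A=\bI_d+O_P(\Delta/\lambda)$. Therefore
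\[
S_n^\pi=\|\mathbf A\bT_n^\circ\|^2+o_P(1).
\]
By Markov's inequality, the remainder is also negligible conditionally on the data, in probability. The limit distribution is continuous, so \eqref{eq:mimic} follows. In particular, the critical value tends to $\chi^2_{d,1-\alpha}$ in probability.

We turn to the observed statistic. The $j$-th entry of $E\bxi_1-\bth$ is $E[E\{a_j(X,Z)\mid Z\}\beta_j(Z)]$. As $a_j$ is centered under $Q$, Pinsker's inequality gives $E[E\{a_j(X,Z)\mid Z\}^2]\le2\delta^2$. So the entry is at most $\sqrt2\,\delta\varepsilon$ in absolute value, and $\sqrt n\,\bS^{-1/2}(E\bxi_1-\bth)=O(\Delta/\sqrt\lambda)$. The vector $\mathbf v=\bS^{-1/2}E\bxi_1$ therefore satisfies $n\|\mathbf v\|^2\to\nu$.

As above, $\bS^{-1/2}\widehat\bS\bS^{-1/2}\to\bI_d$ in probability. Moreover, $\bS^{-1/2}\bT_n-\sqrt n\,\mathbf v$ is a sum of independent, centered and uniformly small vectors, with covariance matrix $\bI_d-\mathbf v\mathbf v'$. If $\nu<\infty$, this sum converges to $N(\mathbf0,\bI_d)$, and $S_n\to\chi^2_d(\nu)$ in distribution. If $\nu=\infty$, the sum is still $O_P(1)$, and $S_n\to\infty$ in probability. Together with the convergence of the critical value, this proves the theorem. \qed

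\end{document}
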